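\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The $\hat A$-genus of circle manifolds]{The $\hat A$-genus of rationally highly connected circle manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Atiyah--Hirzebruch vanishing theorem does not extend to manifolds with finite second and fourth homotopy groups, nor to manifolds with any prescribed number of finite homotopy groups. For every $k$ we construct closed simply connected manifolds which carry a smooth circle action, have nonzero $\hat A$-genus, and whose first $k$ homotopy groups have order at most $4$. Their elliptic genera are not rigid. This disproves the amended form of a theorem of Herrera and Herrera, and it extends counterexamples of Amann--Dessai and of Wiemeler from $\pi_2$ to all degrees. The proof uses equivariant localization to turn the problem into the cancellation of a pole of a rational function, which we solve by the Riemann--Roch theorem on a singular curve. In an Appendix we check that vanishing does hold when the finite isotropy groups have odd order.
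\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a closed, connected, oriented manifold with a nontrivial smooth action of the circle $\T$. A classical theorem of Atiyah and Hirzebruch \cite{AH} says that $\hat A(M)=0$ if $M$ is spin. The reason can be read off from the localization formula for the equivariant $\hat A$-genus,
\begin{equation}\label{E:Ahat}
\hat A(M;u)=\sum_{F}\int_F\hat A(TF)\prod_j\frac{1}{2\sinh\big((y_j+w_ju)/2\big)}\,.
\end{equation}
Here $F$ runs over the components of $M^\T$, and the $y_j$ and $w_j$ are the Chern roots and the weights of the normal bundle of $F$. The right hand side is a rational function of $e^{u/2}$ which vanishes at $0$ and $\infty$, and its value at $u=0$ is $\hat A(M)$. On a spin manifold it is the character of an index, so it has no poles and must be zero. More generally the elliptic genus \cite{Oc} of a spin manifold is rigid, that is, its equivariant extension does not depend on $u$. This was predicted by Witten \cite{Wit} and proved by Taubes \cite{Ta} and by Bott and Taubes \cite{BT}. The goal of this paper is to decide whether the spin condition can be traded for the finiteness of some homotopy groups of $M$.

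The question comes from the work of Herrera and Herrera \cite{HH1} on positive quaternion-K\"ahler manifolds. They claimed that rigidity and vanishing hold whenever $\pi_2(M)$ is finite. Amann and Dessai \cite{AD} found simply connected counterexamples. In the erratum \cite{HH2} the claim was kept under the hypothesis that both $\pi_2(M)$ and $\pi_4(M)$ are finite. By a theorem of Bredon \cite{Br}, this hypothesis forces the parity of $\sum_j w_j$ to be the same at all fixed points, just as the spin condition does. The subject was re-examined by Wiemeler \cite{Wie}. He proved rigidity when the universal cover of $M$ is spin, and he showed that in the remaining case no condition on $\pi_2(M)$ alone guarantees it. To our knowledge, no counterexample with finite $\pi_2$ and $\pi_4$ was known.

We show that the amended statement is false, and that requiring more homotopy groups to be finite does not repair it. Our main result reads as follows (cf.~Theorem \ref{thm:general} below).

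\begin{thm}\label{thm:main}
Fix $k\ge 6$. In every sufficiently large dimension divisible by $4$ there is a closed, simply connected, smooth manifold $M$ with an effective smooth circle action such that the following hold:

(a) $\hat A(M)\neq 0$, and the elliptic genus of $M$ is not rigid;

(b) $\pi_2(M)\cong\pi_3(M)\cong\Z/2$, $\pi_4(M)=\pi_5(M)=\pi_6(M)=0$, and $\pi_i(M)$ has order $1$, $2$ or $4$ for every $i\le k$;

(c) the only isotropy groups are $\{1\}$, $\{\pm1\}$ and $\T$, their fixed submanifolds are orientable, and the tangent representations at any two points of $M^\T$ are isomorphic.
\end{thm}

The prime $2$ cannot be removed from either (b) or (c). A simply connected manifold whose $\pi_2$ is finite of odd order is spin. If $\pi_2$ and $\pi_4$ are finite and the finite isotropy groups have odd order, then the $\hat A$-genus vanishes by Proposition \ref{prop:odd}. Away from $2$, on the other hand, the low-dimensional homotopy type can be prescribed at will.

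\begin{cor}\label{cor:main}
Let $X$ be a connected finite CW complex and let $k,r\ge1$. There are a closed connected oriented manifold $M$ with $\hat A(M)\ne0$, an effective smooth action of the torus $\T^r$ on $M$, and a map $M\to X$ with the following property. The map is an isomorphism on $\pi_1$, and for $2\le i\le k$ it is surjective on $\pi_i$ with kernel a finite $2$-group.
\end{cor}

The construction starts from the line bundle $\cO(1)$ over $\C\PP^1$. It has a circle action with two fixed points, whose tangent spaces are isomorphic as \emph{oriented} representations, with weights $1$ and $2$. Their contributions to \eqref{E:Ahat} add up to
\begin{equation}\label{E:psi}
\psi(u):=\frac{1}{4\sinh^2(u/2)\cosh(u/2)}\,,
\end{equation}
which has a pole at $e^u=-1$ as well as at $e^u=1$. We take a product of $N$ copies of this model and twist it over a base $Z$, by line bundles with Chern classes $v_1,\dots,v_N$. The contribution becomes
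\[
\int_Z\hat A(TZ)\prod_{i=1}^N\psi(u+v_i).
\]
The main step, Proposition \ref{prop:poles}, uses the second pole to cancel the first one while keeping a nonzero value at $u=0$. This remains possible when the low-degree symmetric functions of the $v_i$ are required to vanish. A determinant argument then cancels the pole at $u=0$ for all genera at once. At that point the twisted model can be closed up by a free action, by the method of Conner and Floyd \cite{CF}. Finally the homotopy groups are adjusted by surgery in the free part, a device also used in \cite{AD,Wie}.

The dimensions produced by the proof are large, and we do not estimate them. The result has no bearing on quaternion-K\"ahler manifolds themselves, since their fourth Betti number is nonzero.

\section{Preliminaries}
In this section we fix notation and state the results from localization and surgery theory that are used later. Cohomology has rational coefficients. We fix an even integer $k=2\kappa\ge6$; there is no loss of generality in taking $k$ even.

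\subsection{Genera and equivariant localization}
Let $t$ be the standard character of $\T$ and let $u=c_1(t)$, so that $H^*_\T(pt)=\Q[u]$. The Borel construction of a $\T$-space $W$ is denoted by $W_\T$. For a real vector bundle $E$ with formal Pontryagin roots $\pm x_i$, put $P_j(E):=\sum_i x_i^{2j}\in H^{4j}$. An even power series $q(x)=\exp(\sum_{j\ge1} s_jx^{2j})$ defines the multiplicative class
\[
q(E):=\prod_iq(x_i)=\exp\Big(\sum_j s_jP_j(E)\Big).
\]
The $\hat A$-class corresponds to $\hat a(x):=(x/2)/\sinh(x/2)$. For equivariant bundles these classes are taken in equivariant cohomology.

Let $W$ be a compact oriented $\T$-manifold such that the action on $\partial W$ is free. For $\eta\in H^*_\T(W)$ define
\[
\Loc(\eta):=\sum_{F\subset W^\T}\int_F\frac{\eta|_F}{e(N_F)}\in\Q[u,u^{-1}],
\]
where $e(N_F)$ is the equivariant Euler class of the normal bundle of the component $F$. We apply $\Loc$ to power series term by term. Part (a) of the next theorem is due to Atiyah--Bott and Berline--Vergne \cite{AB,BV}, and part (b) to Kalkman \cite{Ka}.

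\begin{thm}\label{thm:loc}
(a) If $W$ is closed, then $\Loc(\eta)\in\Q[u]$, and its constant term is the integral over $W$ of the underlying nonequivariant class.

(b) In general $\int_{\partial W/\T}\eta=\pm\Res_{u=0}\Loc(\eta)$, where $\eta$ is restricted to $H^*_\T(\partial W)=H^*(\partial W/\T)$.
\end{thm}

\subsection{Bordism and surgery}
Let $B$ be a connected CW complex with finite skeleta, and let $\xi$ be an oriented stable vector bundle on $B$. A \emph{$(B,\xi)$-manifold} is a compact manifold $U$ together with a map $g:U\to B$ and a stable isomorphism $TU\cong g^*\xi$. The bordism groups of closed $(B,\xi)$-manifolds are denoted by $\Omega_n(B,\xi)$.

\begin{thm}\label{thm:bord}
(a) The map $\Omega_n(B,\xi)\otimes\Q\to H_n(B;\Q)$, $[U]\mapsto g_*[U]$, is an isomorphism.

(b) A $(B,\xi)$-manifold of dimension $n\ge4$ can be changed, by finitely many surgeries in its interior, into a $(B,\xi)$-manifold whose map to $B$ is $\lfloor n/2\rfloor$-connected.
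\end{thm}

Part (a) combines the Pontryagin--Thom theorem, Serre's finiteness theorem and the Thom isomorphism; see \cite{St}. Part (b) is \cite[Corollary 1]{Kr}, applied to the stable normal bundle $-\xi$.

\subsection{Three classifying spaces}\label{ss:spaces}
We write $\tau_{\le k}$ for the $k$-th Postnikov section and $\tau_{>k}$ for the $k$-connected cover. A stable oriented real (respectively complex) bundle on a CW complex is called \emph{$k$-trivial} if it is stably trivial over the $k$-skeleton. Equivalently, the induced map to $\tau_{\le k}BSO$ (respectively $\tau_{\le k}BU$) is null-homotopic. The three spaces below are simply connected and have finitely generated homotopy groups. They therefore have CW models with finite skeleta.

The first space is $\tau_{>k}BSO$. Its cohomology is $\Q[P_j:4j>k]$.

The second space, $Y_N$, is defined for $N>\kappa$. It is the homotopy fibre of
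\[
B\T^N\longrightarrow BU\longrightarrow\tau_{\le k}BU,
\]
where the first map classifies the sum of the $N$ tautological line bundles $L_i$. The composite is onto on $\pi_2$, so $Y_N$ is simply connected. Put $v_i=c_1(L_i)$. The elementary symmetric polynomials $e_1,\dots,e_\kappa$ form a regular sequence in $\Q[v_1,\dots,v_N]$. Hence the Eilenberg--Moore spectral sequence gives
\[
H^*(Y_N)=R_N:=\Q[v_1,\dots,v_N]/(e_1,\dots,e_\kappa).
\]
We grade $R_N=\bigoplus_iR_N^i$ by polynomial degree. By construction $\bigoplus_i L_i$ is $k$-trivial on $Y_N$.

The third space, $B_0$, is the universal cover of the homotopy fibre of
\[
BSO\xrightarrow{\ \theta\,\mapsto\,\theta\oplus\theta\ }BSO\longrightarrow\tau_{\le k}BSO.
\]
It carries a stable bundle $\theta_0$, pulled back from the first copy of $BSO$.

\begin{lemma}\label{lemma:B0}
(a) The group $\pi_i(B_0)$ has order $1$, $2$ or $4$ for $i\le k$. Moreover $\pi_2(B_0)\cong\pi_3(B_0)\cong\Z/2$ and $\pi_4(B_0)=\pi_5(B_0)=\pi_6(B_0)=0$.

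(b) $H^*(B_0)=\Q[P_j(\theta_0):4j>k]$.

(c) Let $\theta$ be a stable bundle on a simply connected CW complex such that $2\theta$ is $k$-trivial. Then $\theta$ is the pull-back of $\theta_0$ along a map to $B_0$.
\end{lemma}

\begin{proof}
For $2\le i\le k$ the homotopy sequence of the fibration reads
\[
0\to\pi_{i+1}(\tau_{\le k}BSO)\otimes\Z/2\to\pi_i(B_0)\to\{x\in\pi_i(BSO):2x=0\}\to0.
\]
Each $\pi_i(BSO)$ is $0$, $\Z/2$ or $\Z$, and for $i=2,\dots,7$ these groups are $\Z/2,0,\Z,0,0,0$. This proves (a). For $i>k$ we have $\pi_i(B_0)=\pi_i(BSO)$. So the classes $P_j(\theta_0)$ define a rational equivalence $B_0\to\prod_{4j>k}K(\Q,4j)$, which gives (b). In (c) the classifying map of $\theta$ lifts to the homotopy fibre, and then to its universal cover.
\end{proof}

\section{A non-spin local model}\label{sec:model}
In this section we describe a manifold with boundary which will contain all the non-free orbits of our examples. Let $\T$ act on the space of lines $\C\PP^1=\PP(t\oplus t^{-1})$, and give $\cO(1)$ the induced action. Let $Q$ be the unit disc bundle of $\cO(1)\times\dots\times\cO(1)$ over $(\C\PP^1)^N$, with its complex orientation. The torus $T:=\T^N$ acts on $Q$ factor by factor; denote its basic characters by $t_1,\dots,t_N$. We identify $\T$ with the diagonal subgroup of $T$.

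\begin{lemma}\label{lemma:Q}
(a) The circle $\T$ acts freely off the zero section of $Q$. On the zero section its isotropy groups are $\{\pm1\}$ and $\T$.

(b) The set $Q^\T=Q^T$ has $2^N$ points. At each of them the tangent space is isomorphic to $\bigoplus_i(t_i\oplus t_i^2)$ as an oriented real representation of $T$.

(c) In $KO_T(Q)$ one has $2[TQ]=2\sum_i[t_i\oplus t_i^2]$.
\end{lemma}

\begin{proof}
It suffices to treat $N=1$. As a $\T$-manifold $\C\PP^1$ is the unit sphere of $t^2\oplus\R$, and $-1$ acts on the fibres of $\cO(1)$ by $-1$. The fibres over the two fixed points are $t$ and $t^{-1}$. This gives (a). The complex tangent spaces at the fixed points are $t\oplus t^2$ and $t^{-1}\oplus t^{-2}$. Conjugating both coordinates preserves the orientation, which gives (b).

For (c), we have $T\C\PP^1\oplus\R\cong t^2\oplus\R$. The tautological sequence gives $\cO(1)\oplus\cO(-1)\cong t\oplus t^{-1}$. A unitary line bundle and its dual have the same underlying real bundle, so $2[\cO(1)]=2[t]$.
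\end{proof}

Now let $Z$ be a closed oriented manifold with complex line bundles $L_1,\dots,L_N$, and put $v_i=c_1(L_i)$. Let $\mathcal P\to Z$ be the corresponding principal $T$-bundle, and define
\[
W(Z):=\mathcal P\times_TQ.
\]
Since $T$ is abelian, the action of $\T$ on $Q$ induces one on $W(Z)$. It is free on the boundary. For an even series $q$ as above, put
\[
\Psi_q(x):=\frac{q(x)\,q(2x)}{x^2}\,.
\]
Note that $\Psi_{\hat a}$ is the function $\psi$ of \eqref{E:psi}. The expression $\Psi_q(u+v_i)$ is always expanded in powers of $v_i$.

\begin{lemma}\label{lemma:W}
Let $W=W(Z)$. Then the following hold:

(a) $\displaystyle\Loc(q(TW))=\int_Zq(TZ)\prod_{i=1}^N\Psi_q(u+v_i)$.

(b) Let $\theta$ be the stable bundle on $W_\T$ defined by $TW-N(t\oplus t^2)$. If $TZ$ and $\bigoplus_i L_i$ are $k$-trivial, then $2\theta$ is $k$-trivial.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:Q}(b) the fixed set consists of $2^N$ copies of $Z$. Each has the oriented normal bundle $\bigoplus_i(L_it\oplus L_i^2t^2)$, whose Euler class is $2^N\prod_i(u+v_i)^2$. Summing over the copies proves (a).

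Put $\lambda=\sum_iL_i-N\in K(Z)$ and $\lambda'=\sum_iL_i^2-N$. By Lemma \ref{lemma:Q}(c), the class $2\theta$ is stably the pull-back of $2(TZ+\lambda t+\lambda't^2)$ along $W_\T\to Z\times B\T$. The class $\lambda$ vanishes on the $k$-skeleton of $Z$. So does $\lambda'$, which is its second Adams operation. By cellular approximation we may assume that the $k$-skeleton of $W_\T$ maps into $Z^{(k)}\times B\T$, and (b) follows.
\end{proof}

\section{Cancelling the pole at the identity}\label{sec:poles}
This section is purely algebraic. Let $D_{N,d}$ be the space of linear functionals on $R_N$ that vanish in degrees greater than $d$. For $\mu\in D_{N,d}$ and an even series $q$, define
\[
\langle\mu,q\rangle:=\mu\Big(\prod_{i=1}^N\Psi_q(u+v_i)\Big)\in u^{-2N-d}\,\Q[[u]].
\]
For the $\hat A$-class, the polar part and the constant term of this series can be prescribed.

\begin{prop}\label{prop:poles}
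There exist $N\ge k$ and $d\ge0$ such that the map
\[
D_{N,d}\longrightarrow u^{-2N-d}\,\Q[[u]]\big/u\,\Q[[u]],\qquad\mu\mapsto\langle\mu,\hat a\rangle,
\]
is surjective.
\end{prop}

To prove this we may extend scalars to $\C$. Put $z=e^u$. Then
\[
\frac{\psi'}{\psi}=-\frac{z+1}{z-1}-\frac12\cdot\frac{z-1}{z+1}\,,\qquad\frac{d}{du}=z\frac{d}{dz}\,.
\]
By induction on $l$, the quotient $\psi^{(l)}/(l!\,\psi)$ is a rational function of $z$ which is regular on $\PP^1\setminus\{\pm1\}$. The function $\psi$ has a double pole at $u=0$ and a simple pole at $u=\pi i$. Hence the Laurent expansions of the quotient at $z=1$ and $z=-1$ begin with
\begin{equation}\label{E:leading}
\binom{-2}{l}u^{-l}\qquad\text{and}\qquad\binom{-1}{l}(u-\pi i)^{-l},
\end{equation}
respectively. It follows that
\[
V_{N,d}:=\big\{\psi^{-N}\langle\mu,\hat a\rangle:\mu\in D_{N,d}\otimes\C\big\}
\]
is a subspace of $H^0\big(\PP^1,\cO(d[1]+d[-1])\big)$. It contains the constant function $1$.

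The ideal $(e_1,\dots,e_\kappa)$ is also generated by the first $\kappa$ power sums, and power sums are additive in the set of variables. So there is a graded homomorphism $R_{N+N'}\to R_N\otimes R_{N'}$ that splits the variables into two groups. Taking tensor products of functionals, we obtain
\begin{equation}\label{E:mult}
V_{N,d}\cdot V_{N',d'}\subset V_{N+N',\,d+d'}.
\end{equation}

\begin{lemma}\label{lemma:curve}
Let $m=\kappa+1$, $n=\kappa+2$ and $\delta=mn$. The linear system $V:=V_{n,\delta}$ has no base points. It maps $\PP^1$ birationally onto a curve $C$ of degree $2\delta$, and the map is an isomorphism over a neighbourhood of the image of the point $z=1$.
\end{lemma}

\begin{proof}
Let $A_l$ and $B_l$ be the components of degree $l$ of $\prod_i(1+v_i)^{-2}$ and $\prod_i(1+v_i)^{-1}$. Suppose that $\mu$ is supported in degree $l$. By \eqref{E:leading}, the function $\psi^{-n}\langle\mu,\hat a\rangle$ has poles of order at most $l$ at $z=1$ and $z=-1$. Its coefficients of order $l$ there are $\mu(A_l)$ and $\mu(B_l)$.

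In $R_n$ we have $\prod_i(1+v_i)=1-a-b$, where $a=-e_m$ and $b=-e_n$. A polynomial ring is free over its symmetric polynomials, so $a$ and $b$ are algebraically independent in $R_n$. Since $m$ and $n$ are coprime,
\[
A_\delta=(n+1)a^n+(m+1)b^m,\qquad B_\delta=a^n+b^m.
\]
These two elements are linearly independent. Also $A_{\delta-1}\neq0$, because the monomial $ab^{m-1}$ has degree $\delta-1$ and occurs in $(1-a-b)^{-2}$. Consequently $V$ contains functions $f_1,f_2,f_3$ with the following behaviour as sections of $\cO(\delta[1]+\delta[-1])$:
\begin{itemize}
\item $f_1$ does not vanish at $z=1$;
\item $f_2$ vanishes at $z=1$ but not at $z=-1$;
\item $f_3$ has a simple zero at $z=1$.
\end{itemize}
The section $1\in V$ vanishes only at $z=\pm1$. Thus $V$ has no base points, and it defines a finite morphism $\phi:\PP^1\to C$ onto an integral projective curve.

The common zero scheme of $1$, $f_2$ and $f_3$ is the reduced point $z=1$. So the scheme-theoretic fibre of $\phi$ over $\phi(1)$ is a single reduced point. By Nakayama's lemma the injection $\cO_C\to\phi_*\cO_{\PP^1}$ is an isomorphism near $\phi(1)$. In particular $\phi$ is birational, and $\deg C=2\delta$.
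\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poles}]
We keep the notation of Lemma \ref{lemma:curve}. Let $y=\phi(1)$, which is a smooth point of $C$, and let $p_a$ be the arithmetic genus of $C$. For $s\ge1$ put $j=s(\delta+2n)+1$. The line bundle $\cO_C(s)(-jy)$ has degree $s(\delta-2n)-1$, and $\delta>2n$ because $m>2$. For large $s$ this degree exceeds $2p_a-2$, so $H^1(C,\cO_C(s)(-jy))=0$. For large $s$ the map $\Sym^sV\to H^0(C,\cO_C(s))$ is also surjective.

Hence sums of products of $s$ elements of $V$ realize every section of $\cO_C(s)$ on the subscheme $jy$. Fix such an $s\ge k$, and put $N=sn$ and $d=s\delta$. Then $j=d+2N+1$, and by \eqref{E:mult} the expansion at $u=0$ gives a surjection
\[
V_{N,d}\longrightarrow u^{-d}\,\C[[u]]\big/u^{2N+1}\C[[u]].
\]
Multiplying by $\psi^N\in u^{-2N}(1+u\,\C[[u]])$ finishes the proof.
\end{proof}

\begin{rem}
The pole at $z=-1$ is essential here. Without it the curve would have degree at most $\delta$, and the line bundle $\cO_C(s)(-jy)$ would have negative degree.
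\end{rem}

\section{Construction of the manifolds}
In this section we prove Theorem \ref{thm:general}, and we deduce from it the statements in the Introduction. Fix $N$ and $d$ as in Proposition \ref{prop:poles}.

\subsection{From one genus to all genera}
Consider the graded ring $\Lambda:=\Q[s_j:4j>k]$, where $\deg s_j=2j$, and the universal series
\[
\bq(x):=\exp\Big(\sum_{4j>k}s_jx^{2j}\Big).
\]
Let $\epsilon:\Lambda\to\Q$ be the homomorphism that sends $s_j$ to the coefficient of $x^{2j}$ in $\log\hat a(x)$, and put $q_0:=\epsilon(\bq)$. Then $\log\hat a-\log q_0$ is an even polynomial of degree at most $\kappa$, without constant term. In $R_N[u]$ we have $\sum_i(u+v_i)^l=Nu^l$ for $l\le\kappa$. Therefore
\begin{equation}\label{E:unit}
\prod_i\psi(u+v_i)=\gamma(u)\prod_i\Psi_{q_0}(u+v_i)\quad\text{for some }\gamma(u)\in1+u\,\Q[[u]].
\end{equation}

\begin{prop}\label{prop:Z}
There is a closed, simply connected, oriented manifold $Z$ with complex line bundles $L_1,\dots,L_N$ such that the following hold for $W=W(Z)$:

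(a) $TZ$ and $\bigoplus_i L_i$ are $k$-trivial;

(b) $\Loc(\bq(TW))$ contains no negative powers of $u$;

(c) $\Loc(\hat a(TW))$ is a power series in $u$ with nonzero constant term.
\end{prop}

\begin{proof}
The rule $\mu\mapsto\langle\mu,\bq\rangle$ defines a $\Lambda$-linear map of free modules of finite rank
\[
\Lambda\otimes D_{N,d}\longrightarrow u^{-2N-d}\Lambda[[u]]\big/u\Lambda[[u]].
\]
By Proposition \ref{prop:poles} and \eqref{E:unit}, it becomes surjective after applying $\epsilon$. So its matrix has a maximal minor $\Delta\in\Lambda$ with $\epsilon(\Delta)\ne0$, and multiplication by $\Delta$ annihilates its cokernel. Thus there is an element $\mu\in\Lambda\otimes D_{N,d}$ such that
\begin{equation}\label{E:mu}
\langle\mu,\bq\rangle\in\Delta+u\Lambda[[u]],\qquad\epsilon(\Delta)\ne0.
\end{equation}

Give degree $i$ to the functionals on $R_N^i$. If $\mu$ is homogeneous of degree $f$, then the coefficient of $u^l$ in $\langle\mu,\bq\rangle$ is homogeneous of degree $f+2N+l$. Some homogeneous component of $\Delta$ is not killed by $\epsilon$. Replacing $\mu$ and $\Delta$ by the corresponding components, we may assume that $\mu$ in \eqref{E:mu} is homogeneous of some degree $f$.

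We claim that $f>\kappa$. If $f=0$, then $\langle\mu,\bq\rangle$ is a multiple of $\Psi_\bq(u)^N$, so it is zero or has a pole. If $0<f\le\kappa$, then $\mu$ is a functional on $R_N^f$, since $\Lambda$ vanishes in degrees $1,\dots,\kappa$. Symmetric polynomials of degree $f$ vanish in $R_N$, so $\langle\mu,\bq\rangle=0$. Both cases contradict \eqref{E:mu}.

Let $B'=\tau_{>k}BSO\times Y_N$, and let $\xi'$ be the tautological stable bundle of the first factor. By \S\ref{ss:spaces},
\[
H^*(B')=\Q[P_j(\xi'):4j>k]\otimes R_N.
\]
The coefficients of the monomials in the $s_j$ in $\bq(\xi')$ are nonzero multiples of the monomials in the $P_j(\xi')$. So there is a class $\alpha\in H_{2f}(B';\Q)$ such that $\mu(h)=\alpha(\bq(\xi')h)$ for all $h\in R_N$. By Theorem \ref{thm:bord}(a), a positive multiple $c\alpha$ is represented by a closed $(B',\xi')$-manifold $Z$. Since $2f\ge4$, Theorem \ref{thm:bord}(b) allows us to take $Z$ connected and simply connected.

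Part (a) holds by the definition of $B'$. By Lemma \ref{lemma:W}(a),
\[
\Loc(\bq(TW))=\int_Z\bq(TZ)\prod_i\Psi_\bq(u+v_i)=c\,\langle\mu,\bq\rangle,
\]
which proves (b). Finally $P_j(TZ)=0$ for $4j\le k$, so $\hat a(TZ)=q_0(TZ)$. By \eqref{E:unit} we get $\Loc(\hat a(TW))=c\,\gamma(u)\,\epsilon(\langle\mu,\bq\rangle)$. This is a power series with constant term $c\,\epsilon(\Delta)\neq0$.
\end{proof}

\subsection{Closing up the action}
We can now prove the general form of our main result.

\begin{thm}\label{thm:general}
Let $X$ be a connected finite CW complex. There are a closed connected oriented manifold $M$, an effective smooth circle action on $M$, and a map $M\to X$ such that the following hold:

(a) $\hat A(M)\neq0$, and $\hat A(M;u)$ is not constant;

(b) $\pi_i(M)\cong\pi_i(B_0)\times\pi_i(X)$ for $i\le k$, and the second projection is induced by the map $M\to X$;

(c) the action has the properties listed in Theorem \ref{thm:main}(c).
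\end{thm}

\begin{proof}
Take $Z$ and $W=W(Z)$ from Proposition \ref{prop:Z}, and let $\Sigma:=\partial W/\T$. Consider
\[
B:=B\T\times B_0,\qquad\xi:=N(t\oplus t^2)+\theta_0.
\]
The space $W_\T$ is simply connected. By Lemma \ref{lemma:W}(b) and Lemma \ref{lemma:B0}(c), there is a map $W_\T\to B$ over $B\T$ which pulls $\xi$ back to the equivariant stable tangent bundle of $W$. The action on $\partial W$ is free, so $(\partial W)_\T\simeq\Sigma$, and this bundle restricts to $T\Sigma\oplus\R^2$. In this way $\Sigma$ becomes a closed $(B,\xi)$-manifold. Its map to $B\T$ classifies the circle bundle $\partial W\to\Sigma$.

We show next that a multiple of $\Sigma$ bounds. The difference $P_j(\xi)-P_j(\theta_0)$ is a multiple of $u^{2j}$. Hence, by Lemma \ref{lemma:B0}(b), the ring $H^*(B)$ is generated by $u$ and the classes $P_j(\xi)$ with $4j>k$. Let $\eta$ be a monomial in the corresponding classes $P_j(TW)$. Up to a nonzero factor it is a coefficient of $\bq(TW)$, so $\Loc(\eta)$ has no pole by Proposition \ref{prop:Z}(b). Theorem \ref{thm:loc}(b) gives
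\[
\int_\Sigma u^l\eta=\pm\Res_{u=0}\big(u^l\Loc(\eta)\big)=0\qquad\text{for all }l\ge0.
\]
Thus the class of $\Sigma$ in $H_*(B;\Q)$ is zero. By Theorem \ref{thm:bord}(a), the disjoint union of some number $r\geq1$ of copies of $\Sigma$ is the boundary of a $(B,\xi)$-manifold $U$.

Regard $U$ as a $(B\times X,\xi)$-manifold, using a constant map to $X$. We have $\dim U=\dim Z+4N-1>4N$. By Theorem \ref{thm:bord}(b) we may therefore assume, without changing anything on the boundary, that $U\to B\times X$ is $2N$-connected. Let $\widetilde U\to U$ be the principal $\T$-bundle classified by the map to $B\T$. The induced map
\[
\widetilde U\longrightarrow E\T\times B_0\times X\simeq B_0\times X
\]
is again $2N$-connected. The boundary of $\widetilde U$ is equivariantly diffeomorphic to $r$ copies of $\partial W$. Gluing, we obtain a closed connected oriented $\T$-manifold
\[
M:=\underbrace{(W\sqcup\dots\sqcup W)}_{r}\ \cup_\partial\ (-\widetilde U).
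\]
The map $\widetilde U\to X$ is constant on the boundary, so it extends to $M$.

The action on $\widetilde U$ is free. By Lemma \ref{lemma:Q}, the fixed set of $-1$ consists of $r$ copies of the $(\C\PP^1)^N$-bundle $\mathcal P\times_T(\C\PP^1)^N$ over $Z$. The fixed set of $\T$ consists of $2^Nr$ copies of $Z$, each with normal representation $N(t\oplus t^2)$. This proves (c).

The fixed set of $-1$ has codimension $2N$ in $M$, and its complement deformation retracts onto $\widetilde U$. By general position the inclusion $\widetilde U\to M$ is $(2N-1)$-connected. Since $2N-1>k$, part (b) follows.

All fixed points lie in the copies of $W$. Hence $\hat A(M;u)=r\Loc(\hat a(TW))$. By Theorem \ref{thm:loc}(a) and Proposition \ref{prop:Z}(c), the constant term $\hat A(M)$ is nonzero. On the other hand, every term of \eqref{E:Ahat} tends to $0$ as $u\to+\infty$. So $\hat A(M;u)$ is not constant, which completes (a).
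\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be given by Theorem \ref{thm:general} with $X$ a point. Its dimension is divisible by $4$, because $\hat A(M)\ne0$. Its homotopy groups in degrees at most $k$ are described by Lemma \ref{lemma:B0}(a). The $\hat A$-genus is a specialization of the universal elliptic genus, and $\hat A(M;u)$ is not constant. So the elliptic genus is not rigid.

For every $l\ge2$, plumbing produces a closed $(2l-1)$-connected almost parallelizable manifold $M_l$ of dimension $4l$ with nonzero signature; see \cite[Chapter V]{Bro}. Its only nonzero Pontryagin number is $p_l$, and hence $\hat A(M_l)\neq0$. Give $M_l$ the trivial action. For $2l>k$ the product $M\times M_l$ satisfies (a), (b) and (c). These products cover all large dimensions divisible by $4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We may assume that $k\ge6$ is even. Take the product of the manifold given by Theorem \ref{thm:general} for $X$ with $r-1$ copies of the one given for a point. Let $\T^r$ act factor by factor.
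\end{proof}

\begin{rem}
The examples show why a comparison of the representations at fixed points, such as Bredon's theorem, cannot give the vanishing of the $\hat A$-genus. In $M$ all these representations are isomorphic. The pole of $\hat A(M;u)$ at $e^u=-1$ comes from the spheres $\C\PP^1$ of the local model. Each joins two fixed points whose contributions add instead of cancelling. Such a sphere has $w_2\neq0$, so it cannot occur in a spin manifold. For simply connected $M$ as in Theorem \ref{thm:main} it represents the nonzero element of $\pi_2(M)\cong\Z/2$, which no rational invariant detects.
\end{rem}

\appendix
\section{Isotropy groups of odd order}
In this appendix we show that the isotropy group $\{\pm1\}$ in Theorem \ref{thm:main} is unavoidable. The argument is the transfer argument of \cite{BT,HH1}, in the case where no signs intervene. We include it for completeness.

\begin{prop}\label{prop:odd}
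Let $M$ be a closed simply connected manifold such that $\pi_2(M)$ and $\pi_4(M)$ are finite. If $M$ has a nontrivial smooth circle action whose finite isotropy groups all have odd order, then $\hat A(M)=0$.
\end{prop}

\begin{proof}
The rational Hurewicz theorem gives $H^2(M)=H^4(M)=0$, so $H^4_\T(M)$ is spanned by $u^2$. Restricting $P_1(TM)$ to fixed points shows that $\sum_j w_j^2$ does not depend on the component $F$. Hence neither does the parity of $\sum_jw_j$. So the rational function $\hat A(M;u)$ of $\zeta=e^{u/2}$ is either even or odd. It vanishes at $0$ and $\infty$, and it suffices to show that it has no poles.

At a pole $\zeta_0$ we have $\zeta_0^{2w}=1$ for some weight $w$, and all weights are odd. Replacing $\zeta_0$ by $-\zeta_0$ if necessary, we may assume that $\zeta_0$ has odd order $m$. Let $C$ be a component of the fixed set of the element $\zeta_0\in\T$. Its normal bundle is a sum $\bigoplus_{0<a<m/2}N_a$ of equivariant complex bundles, where $\zeta_0$ acts on $N_a$ by $\zeta_0^a$. In particular $C$ is oriented.

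Substitute $\zeta=\zeta_0e^{u/2}$. The terms of \eqref{E:Ahat} with $F\subset C$ then add up to
\[
\Loc\Big(\hat a(TC)\prod_a\prod_{x}\big(\zeta_0^ae^{x/2}-\zeta_0^{-a}e^{-x/2}\big)^{-1}\Big),
\]
computed on $C$, where $x$ runs over the equivariant Chern roots of $N_a$. The denominators are invertible because $\zeta_0^{2a}\ne1$. By Theorem \ref{thm:loc}(a) this expression is a power series in $u$. Summing over $C$, we see that $\zeta_0$ is not a pole.
\end{proof}

\end{document}
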